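\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmLine}{Theorem~\ref{thm:line}}
\newtheorem*{thmCircle}{Theorem~\ref{thm:circle}}
\newtheorem*{thmConic}{Theorem~\ref{thm:conic}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\tn}{\mathsf{t}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}

\title{From colliding particles to inscribed associahedra}
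\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{secondary polytopes, inscribed polytopes, sticky particles, associahedra, cyclohedra, conics}
\subjclass[2020]{52B11, 52B12, 51N15}

\begin{document}

\begin{abstract}
Reiner and Ziegler noticed in 1994 that the secondary polytope of equally spaced points on a parabola has all its vertices on a sphere. Ceballos and Ziegler posed the problem of explaining this coincidence and its analogue for cyclohedra. We solve the problem by reading triangulations as collision histories of particles with masses. Distinct collisions are orthogonal with respect to kinetic energy, which turns the squared length of a vertex into a telescoping sum. Particles on a circle give inscribed cyclohedra. We also determine the exact extent of the phenomenon: the secondary polytope of a convex polygon is inscribed in an ellipsoid if and only if the polygon is inscribed in a conic.
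\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A triangulation $T$ of a convex polygon $P$ with vertices $p_0,\dots,p_n$ is recorded by its \Def{GKZ vector}
\[
  \varphi(T) \ := \ \sum_{ijk\in T} \area(p_ip_jp_k)\,(e_i+e_j+e_k) \ \in \ \R^{n+1}.
\]
The convex hull of these vectors is the \Def{secondary polytope} $\Sigma(P)$ of Gelfand, Kapranov, and Zelevinsky~\cite{GKZ}, one of the classical realizations of the $(n-2)$-dimensional associahedron. A polytope is \Def{inscribed} in a quadric if the quadric contains all of its vertices.

Nothing in this definition suggests a quadratic relation among the exponentially many GKZ vectors. Yet Reiner and Ziegler~\cite{RZ} found that for $p_i=(i,i^2)$, and in suitable coordinates, they all have the same length. The discovery was accidental, and the proof was a computer-assisted check that flips preserve the length. The property passes to their realization of Kapranov's permuto-associahedron. Unpublished calculations of Ziegler, reported in~\cite{CZ}, gave integral cyclohedra that are inscribed in spheres as well. Ceballos and Ziegler~\cite[Section~3]{CZ} extended the result to equally spaced points on any parabola. They made the search for a geometric explanation of these spheres one of their three open problems on realizations of associahedra. To our knowledge the problem has remained open, and no further polygons were known to have the property in high dimensions. In this paper we give an explanation and find all such polygons.

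We phrase our explanation in the particle language of Black, L\"utjeharms, and Sanyal~\cite{BLS}. They showed that the max-slope pivot rule polytope of a simplex is an associahedron by treating a linear functional as the list of locations of $n$ particles on a line. The particles move at fixed velocities, and faster particles absorb slower ones. Vertices then correspond to collision patterns, and the support function measures the total lifespan of the particles. We keep this dictionary but give the particles masses $m_1,\dots,m_n$ and let collisions conserve momentum. A weighted total lifespan is again the support function of a polytope $\Lambda(m)$. The masses also supply what~\cite{BLS} has no need for, a metric: the kinetic energy.

\begin{thmLine}
Let $n\ge3$, let $m_1,\dots,m_n>0$, and put $z_i:=m_1+\dots+m_i$ and $M:=z_n$. Then $\Lambda(m)$ is affinely isomorphic to the secondary polytope of the polygon with vertices $(z_i,z_i^2)$, $0\le i\le n$. Every vertex $y$ of $\Lambda(m)$ satisfies
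\[
  m_1y_1^2+\dots+m_ny_n^2 \ = \ \tfrac17\,(M^7-m_1^7-\dots-m_n^7).
\]
\end{thmLine}

The reason can be stated in a few words. A vertex is a sum of $n-1$ vectors, one for each collision, and these vectors are pairwise orthogonal. The squared length of each is $\frac17$ times the amount by which the collision increases the sum of the seventh powers of the masses. The total increase does not depend on the course of events. In particular, equal spacing is irrelevant; it only makes the kinetic energy a multiple of the standard Euclidean form.

The same argument works for particles on a circle. It produces a polytope $\Lambda^\circ(m,\lambda)$ for each value of an additional parameter $\lambda$, and it accounts for the spherical cyclohedra.

\begin{thmCircle}
Let $n\ge 3$ and $\lambda\ge M^2$. Then $\Lambda^\circ(m,\lambda)$ is an $(n-1)$-dimensional cyclohedron, and $\sum_i m_iy_i^2$ takes the same value at all of its vertices $y$. For unit masses and $\lambda=n^2$, the vertices are lattice points on a Euclidean sphere.
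\end{thmCircle}

The orthogonality of collisions has a counterpart for every convex polygon, whereas the telescoping needs a conic. This leads to a complete characterization.

\begin{thmConic}
For a convex polygon $P$ with at least five vertices, the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ is inscribed in a conic.
\item[(ii)] $\Sigma(P)$ is inscribed in an ellipsoid in its affine hull.
\item[(iii)] $\Sigma(P)$ is inscribed in a quadric in its affine hull.
\end{enumerate}
In this case the quadric is unique.
\end{thmConic}

Applied to regular polygons, the theorem gives associahedra of all dimensions that are inscribed in a sphere and have full dihedral symmetry.

Several of our tools are classical. The collision rule is that of sticky particle dynamics; see, for example,~\cite{BrenierGrenier}. The vectors attached to collisions are unbalanced Haar functions~\cite{GirardiSweldens}. The polynomial identities~\eqref{eq:cauchy} go back to the work of Lam\'e and Cauchy on Fermat's equation; see~\cite{Ribenboim}. The quadratic forms of Section~\ref{sec:conics} are area forms on polygons with prescribed edge directions, as studied by Bavard and Ghys~\cite{BavardGhys}. A general theory of inscribed polytopes with a given normal fan is due to Manecke and Sanyal~\cite{MS}.

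Section~\ref{sec:background} contains the background on secondary polytopes. In Section~\ref{sec:particles} we introduce the particle system and prove Theorem~\ref{thm:line}, and in Section~\ref{sec:circle} we turn to cyclohedra. Section~\ref{sec:conics} treats ellipses and hyperbolas. In Section~\ref{sec:converse} we complete the proof of Theorem~\ref{thm:conic} and draw consequences.

\section{Secondary polytopes and trees}\label{sec:background}

Let $P$ be a convex polygon with vertices $p_0,\dots,p_n$ in cyclic order. We identify the plane with $\R^2\times\{1\}\subset\R^3$ and write
\[
  D \ := \ \big\{u\in\R^{n+1} : u_0p_0+\dots+u_np_n=0\big\}
\]
for the space of affine dependences. For $J\subseteq\{0,\dots,n\}$ with $|J|\ge3$, let $P_J$ be the polygon with vertices $p_j$, $j\in J$. The dependences supported on $J$ form a subspace $D_J$ of dimension $|J|-3$.

\begin{thm}[{\cite[Chapter~7]{GKZ}}]\label{thm:GKZ}
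The polytope $\Sigma(P)$ is an $(n-2)$-dimensional associahedron whose affine hull is a translate of $D$. The map $T\mapsto\varphi(T)$ is a bijection from triangulations to vertices, and edges correspond to flips.
\end{thm}

A flip in a quadrilateral $P_I$ changes $\varphi(T)$ by a vector $\pm\beta_I$ that depends only on $I$. This vector spans $D_I$, and its four entries indexed by $I$ are nonzero.

Write $[i,j]:=\{i,\dots,j\}$ and $[n]:=[1,n]$. A \Def{collision} is a pair $\nu=L|R$ of nonempty intervals of $[n]$ such that $R$ begins immediately after $L$. A \Def{tree} on an interval $K$ is empty if $|K|=1$. Otherwise it consists of a collision $L|R$ with $L\cup R=K$, its \Def{root}, together with a tree on $L$ and a tree on $R$. The roots of these two trees, where they exist, are the \Def{children} of $L|R$.

Sending the triangle $i<j<k$ to $[i+1,j]\,|\,[j+1,k]$ is the usual bijection between triangulations of $P$ and trees on $[n]$, and we use the letter $T$ for both. Flips become \Def{rotations}, which exchange $A|B$ and $AB|C$ for $B|C$ and $A|BC$. Here $AB$ is short for $A\cup B$.

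We will identify normal fans by means of the following observation.

\begin{lem}\label{lem:fan}
Let $(\psi_T)$ be a finite family of points in a Euclidean space, and let $(\Cone_T)$ be closed convex cones with nonempty, pairwise disjoint interiors. Suppose that $x\in\Cone_T$ whenever $T$ maximizes $\inner{\psi_T,x}$. Then the $\psi_T$ are distinct vertices of their convex hull, with normal cones $\Cone_T$.
\end{lem}

\begin{proof}
Each cone is the closure of its interior. Hence an interior point $x$ of $\Cone_T$ lies in no other cone, and $T$ is the only maximizer for $x$. So $\psi_T$ is a vertex whose normal cone contains $\Cone_T$. The opposite inclusion is the hypothesis.
\end{proof}

\section{Particles with masses}\label{sec:particles}

Fix $n\ge3$ particles on the real line with masses $m_1,\dots,m_n>0$ and total mass $M$. We equip $\R^n$ with the inner product
\[
  \inner{x,y} \ := \ m_1x_1y_1+\dots+m_nx_ny_n ,
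\]
so that $\|y\|^2$ is twice the kinetic energy of a vector $y$ of velocities. For $K\subseteq[n]$, let $m(K)$ be its mass, $\1_K$ its indicator vector, and $\bar x_K:=\inner{\1_K,x}/m(K)$ the mean of $x$ on $K$. We abbreviate $\1:=\1_{[n]}$.

At time $0$ the particles have locations $x_1<\dots<x_n$ and velocities
\[
  v_i \ := \ \sum_{j>i}m_j-\sum_{j<i}m_j .
\]
Particles that meet stick together, and the resulting cluster keeps their total momentum. A cluster $K$ therefore sits at $\bar x_K+t\bar v_K$ at time $t$. Its velocity $\bar v_K$ is the mass to its right minus the mass to its left, because the contributions from inside $K$ cancel.

Throughout, $a:=m(L)$ and $b:=m(R)$ denote the two masses involved in a collision $\nu=L|R$. Neighboring clusters $L$ and $R$ approach each other at speed $a+b$. If undisturbed, they meet at time
\[
  t_\nu(x) \ := \ \frac{\bar x_R-\bar x_L}{a+b}.
\]
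In the end only one cluster is left. After resolving multiple collisions into binary ones in any way, the history of the system is a tree $T$ on $[n]$. Since children precede their parents, $x$ lies in the cone
\[
  \Cone_T \ := \ \{x\in\R^n : t_\nu(x)\le t_{\nu'}(x) \text{ whenever $\nu$ is a child of $\nu'$ in $T$}\}.
\]

To each collision $\nu=L|R$ we attach the vector and the number
\[
  h_\nu \ := \ a\1_R-b\1_L \qquad\text{and}\qquad q_\nu \ := \ q(a,b) \ := \ a^2+ab+b^2 .
\]
The \Def{lifespan polytope} is
\[
  \Lambda(m) \ := \ \conv\{\psi(T) : T \text{ a tree on } [n]\},
  \qquad\text{where}\quad \psi(T) \ := \ \sum_{\nu\in T}q_\nu h_\nu .
\]
Proposition~\ref{prop:lifespan} will justify the name.

\begin{thm}\label{thm:line}
Let $n\ge3$, let $m_1,\dots,m_n>0$, and put $z_i:=m_1+\dots+m_i$ and $M:=z_n$. Then $\Lambda(m)$ is affinely isomorphic to the secondary polytope of the polygon with vertices $(z_i,z_i^2)$, $0\le i\le n$. Every vertex $y$ of $\Lambda(m)$ satisfies
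\[
  m_1y_1^2+\dots+m_ny_n^2 \ = \ \tfrac17\,(M^7-m_1^7-\dots-m_n^7).
\]
\end{thm}

For example, with four unit masses the bracketings $((12)3)4$ and $(12)(34)$ give the vertices $(-23,-17,1,39)$ and $(-27,-21,21,27)$. Both have squared length $2340=(4^7-4)/7$.

The proof rests on two lemmas. The first expresses the fact that the relative motion of two clusters is orthogonal to all motions inside them.

\begin{lem}\label{lem:orth}
For every tree $T$, the vectors $\1$ and $h_\nu$, $\nu\in T$, form an orthogonal basis of $\R^n$, and $\|h_\nu\|^2=ab(a+b)$. Moreover,
\[
  x \ = \ \bar x_{[n]}\1+\sum_{\nu\in T}t_\nu(x)\,h_\nu \quad\text{for all } x\in\R^n,
  \qquad\text{and}\qquad v \ = \ -\sum_{\nu\in T}h_\nu .
\]
\end{lem}

\begin{proof}
We have $\inner{h_\nu,x}=ab(\bar x_R-\bar x_L)=ab(a+b)\,t_\nu(x)$. Thus $h_\nu$ is orthogonal to every vector that is constant on $L\cup R$, and $\|h_\nu\|^2=a^2b+ab^2$. Given two collisions of $T$, one of the two vectors is constant on the support of the other. This proves orthogonality and the expansion of $x$. The last formula follows from $\bar v_{[n]}=0$ and $t_\nu(v)=-1$.
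\end{proof}

For $e\in\{3,5,7\}$, put $\sigma_e:=\frac1e\,(M^e-m_1^e-\dots-m_n^e)$.

\begin{lem}\label{lem:telescope}
For every tree $T$ and every $\lambda\in\R$,
\[
  \|\psi(T)+\lambda v\|^2 \ = \ \sigma_7-2\lambda\sigma_5+\lambda^2\sigma_3 .
\]
\end{lem}

\begin{proof}
Expanding both sides shows that
\begin{equation}\label{eq:cauchy}
  ab(a+b)\,q(a,b)^k \ = \ \frac{(a+b)^{2k+3}-a^{2k+3}-b^{2k+3}}{2k+3}
  \qquad\text{for } k=0,1,2 .
\end{equation}
Sum this over the collisions of $T$. Every cluster other than the single particles and $[n]$ is created once and consumed once, so the right-hand sides add up to $\sigma_{2k+3}$. By Lemma~\ref{lem:orth}, the squared length in question is $\sum_{\nu\in T}(q_\nu-\lambda)^2\,ab(a+b)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The equation is the case $\lambda=0$ of Lemma~\ref{lem:telescope}. Define an injective linear map $\partial:\R^n\to\R^{n+1}$ by $(\partial y)_i:=y_{i+1}-y_i$ for $0\le i\le n$, where $y_0=y_{n+1}=0$. Let $\nu$ be the collision that belongs to the triangle $i<j<k$. This triangle has area $\frac12ab(a+b)$, and $\partial h_\nu=-b\,e_i+(a+b)e_j-a\,e_k$. Comparing the three coefficients gives
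\begin{equation}\label{eq:triangle}
  q_\nu\,\partial h_\nu \ = \ 2ab(a+b)(e_i+e_j+e_k)+a^3(e_i+e_j)+b^3(e_j+e_k)-(a+b)^3(e_i+e_k).
\end{equation}
Each diagonal of $T$ is the side $ik$ of one triangle and the side $ij$ or $jk$ of another. The terms belonging to diagonals thus cancel in the sum over $T$, and
\begin{equation}\label{eq:gkz}
  \partial\psi(T) \ = \ 4\varphi(T)+\sum_{i=1}^n m_i^3(e_{i-1}+e_i)-M^3(e_0+e_n).
\end{equation}
Hence $\partial\Lambda(m)$ is a translate of $4\Sigma(P)$.
\end{proof}

\begin{remark}\label{rem:RZ}
The coordinates of~\cite{RZ,CZ} are the partial sums $g_i(T):=\sum_{j\ge i}\varphi(T)_j$ for $i\in[n]$. For unit masses,~\eqref{eq:gkz} becomes $4g(T)=(n^3-n)\1-\psi(T)-v$. Lemmas~\ref{lem:orth} and~\ref{lem:telescope} then give
\[
  \|g(T)\|^2 \ = \ \tfrac1{16}\big(n(n^3-n)^2+\sigma_7-2\sigma_5+\sigma_3\big)
  \ = \ \tfrac1{420}\,n(n^2-1)(30n^4-33n^2+2).
\]
This is the sphere of Reiner and Ziegler. Permuting particles of equal mass preserves kinetic energy. So the same sphere contains all coordinate permutations of the $g(T)$, which are the vertices of their permuto-associahedron.
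\end{remark}

It remains to show that the faces of $\Lambda(m)$ reflect the dynamics. The next lemma plays the role of the convexity of slopes in~\cite[Lemma~3.6]{BLS}.

\begin{lem}\label{lem:convex}
Let $T$ be a tree and $k\in[n-1]$. Then $t_{[1,k]|[k+1,n]}$ is a convex combination, with positive coefficients, of the times $t_{L|R}$ with $L|R\in T$ and $k,k+1\in L\cup R$. Consequently, the cones $\Cone_T$ have nonempty, pairwise disjoint interiors.
\end{lem}

\begin{proof}
Let $h:=h_{[1,k]|[k+1,n]}$. It differs from $M\1_{[k+1,n]}$ by a multiple of $\1$. The vector $h_\nu$ is negative on $L$, positive on $R$, and orthogonal to $\1$. Hence $\inner{h,h_\nu}$ is positive if $k,k+1\in L\cup R$ and zero otherwise. Lemma~\ref{lem:orth} yields
\[
  \|h\|^2\,t_{[1,k]|[k+1,n]}(x) \ = \ \inner{h,x} \ = \ \sum_{\nu\in T}\inner{h,h_\nu}\,t_\nu(x),
\]
and the choice $x=-v$ shows that the coefficients add up to $\|h\|^2$.

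The forms $t_\nu$, $\nu\in T$, are linearly independent. So the interior of $\Cone_T$ is nonempty and is given by strict inequalities. For $x$ in this interior, the root has a strictly larger time than all other collisions of $T$. By the first claim, the root is therefore the unique collision $[1,k]\,|\,[k+1,n]$ of largest time. Repeating the argument on both sides of the root shows that $x$ determines $T$.
\end{proof}

\begin{lem}\label{lem:rotation}
Let $T'$ arise from $T$ by replacing $A|B$ and $AB|C$ with $B|C$ and $A|BC$. Then the three linear forms
\[
  \inner{\psi(T)-\psi(T'),\,\cdot\,},\qquad t_{AB|C}-t_{A|B},\qquad t_{B|C}-t_{A|BC}
\]
are positive multiples of $t_{B|C}-t_{A|B}$.
\end{lem}

\begin{proof}
Let $a,b,c$ be the masses of $A,B,C$, and put $r:=t_{A|B}(x)$ and $s:=t_{B|C}(x)$. Then $\bar x_{AB}=\bar x_B-ar$ and $\bar x_{BC}=\bar x_B+cs$, so that
\[
  t_{AB|C}(x)=\frac{ar+(b+c)s}{a+b+c}
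  \qquad\text{and}\qquad
  t_{A|BC}(x)=\frac{(a+b)r+cs}{a+b+c}.
\]
This settles the last two forms. For the first, recall that $\inner{\psi(T),x}=\sum_\nu q_\nu\|h_\nu\|^2t_\nu(x)$. The difference $\inner{\psi(T)-\psi(T'),x}$ is thus linear in $r$ and $s$, and it vanishes for $r=s$ by~\eqref{eq:cauchy} with $k=1$. The coefficient of $r$ is
\[
  a(a+b)\big(b\,q(a,b)+c\,q(a+b,c)-(b+c)\,q(a,b+c)\big) \ = \ -2abc(a+b)(b+c). \qedhere
\]
\end{proof}

We arrive at the analogue of~\cite[Proposition~4.2]{BLS}. The $n-1$ collisions close the $n-1$ gaps between consecutive particles, so $t_\nu(x)$ is the lifespan of a gap.

\begin{prop}\label{prop:lifespan}
The normal cone of $\Lambda(m)$ at $\psi(T)$ is $\Cone_T$. If the locations $x_1<\dots<x_n$ lead to the tree $T$, then
\[
  \max_{y\in\Lambda(m)}\inner{y,x} \ = \ \sum_{\nu\in T}\frac{(a+b)^5-a^5-b^5}{5}\;t_\nu(x).
\]
\end{prop}

\begin{proof}
Suppose that $T$ maximizes $\inner{\psi(T),x}$. Every pair of a child and its parent defines a rotation of $T$, and no rotation increases the value. By Lemma~\ref{lem:rotation}, this says that $x\in\Cone_T$. Lemmas~\ref{lem:fan} and~\ref{lem:convex} give the first claim, and the formula is~\eqref{eq:cauchy} for $k=1$.
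\end{proof}

\section{Particles on a circle and cyclohedra}\label{sec:circle}

We now index the particles by $\mathbb{Z}/n$ and replace intervals by arcs. A \Def{cyclic tree} $(g,T)$ consists of a cut $g\in\mathbb{Z}/n$ and a tree $T$ on the linear order $g+1,\dots,g+n$. Besides rotations there is one further move. A \Def{swap} replaces the root $A|B$ by $B|A$, keeps all other collisions, and moves the cut accordingly.

The \Def{cyclohedron} of Bott and Taubes~\cite{BottTaubes} is a simple polytope of dimension $n-1$ whose vertices are the cyclic trees and whose edges are the rotations and swaps. In the language of~\cite{CarrDevadoss}, the collision $L|R$ corresponds to the tube of gaps inside $L\cup R$.

The quantities $h_\nu$, $q_\nu$, and $t_\nu$ are defined as before. For each cut $g$, the results of Section~\ref{sec:particles} apply to the corresponding linear order, with a velocity vector $v^g$. To picture the motion, extend masses and locations periodically and lower the velocities by $2M$ in each period. The particles then move on a circle that shrinks to a point at time $0$, and all collisions have to happen by then. This suggests the cones
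\[
  \Cone_{g,T} \ := \ \{x\in\Cone_T : t_\rho(x)\le0\},
\]
where $\rho$ is the root of $T$. For a parameter $\lambda$, let $\Lambda^\circ(m,\lambda)$ be the convex hull of the points
\[
  \psi(g,T) \ := \ \psi(T)+\lambda v^g \ = \ \sum_{\nu\in T}(q_\nu-\lambda)\,h_\nu .
\]

\begin{thm}\label{thm:circle}
Let $n\ge 3$ and $\lambda\ge M^2$. Then $\Lambda^\circ(m,\lambda)$ is an $(n-1)$-dimensional cyclohedron, and $\sum_i m_iy_i^2$ takes the same value at all of its vertices $y$. For unit masses and $\lambda=n^2$, the vertices are lattice points on a Euclidean sphere.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:telescope}, we have $\|\psi(g,T)\|^2=\sigma_7-2\lambda\sigma_5+\lambda^2\sigma_3$ for every cyclic tree. Integrality is clear from the definition. It remains to determine the combinatorial type.

The cone $\Cone_{g,T}$ is given by $n-1$ linearly independent inequalities. At an interior point $x$, all times $t_\nu(x)$ with $\nu\in T$ are negative. By Lemma~\ref{lem:convex}, the mean of $x$ on any proper arc that starts at $g+1$ then exceeds its mean on the complementary arc. Two distinct cuts cannot both have this property, as they bound a pair of complementary arcs. So $x$ determines $g$, and by Lemma~\ref{lem:convex} it determines $T$. The cones thus have nonempty, pairwise disjoint interiors.

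Suppose that $(g,T)$ maximizes $\inner{\psi(g,T),x}$. Rotations do not move the cut, so Lemma~\ref{lem:rotation} gives $x\in\Cone_T$. Let $\rho=A|B$ be the root. Since $h_{B|A}=-h_{A|B}$, the swap lowers the value by
\[
  2(q_\rho-\lambda)\,\|h_\rho\|^2\,t_\rho(x).
\]
This number is nonnegative, and $q_\rho=M^2-ab<\lambda$. Hence $t_\rho(x)\le0$. By Lemma~\ref{lem:fan}, the cones $\Cone_{g,T}$ are the normal cones of $\Lambda^\circ(m,\lambda)$.

These cones are simplicial modulo $\R\1$, so the polytope is simple of dimension $n-1$. Each facet of $\Cone_{g,T}$ belongs to a rotation or to the swap. On that facet, the vertex obtained by the move attains the maximum too, and so it is the other end of the corresponding edge. Thus $\Lambda^\circ(m,\lambda)$ has the graph of the cyclohedron. As in~\cite[Remark~4.9]{BLS}, we finish with the theorem of Blind and Mani~\cite{BlindMani} that simple polytopes with isomorphic graphs are combinatorially isomorphic.
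\end{proof}

Ziegler's coordinates are not given in~\cite{CZ}, so we cannot say whether his cyclohedra belong to this family.

\section{Polygons on conics}\label{sec:conics}

From now on, $P$ is a convex polygon with $n+1\ge5$ vertices. Our first task is to find a substitute for the kinetic energy. For $o\in\R^3$, put $[ij]:=\det(p_i,p_j,o)$ and define a quadratic form on $\R^{n+1}$ by
\[
  Q_o(u) \ := \ -\sum_{i<j}u_iu_j\,[ij].
\]
For $u\in D$, the terms that involve the index $0$ add up to zero. Hence the restriction of $Q_o$ to $D$ is invariant under cyclic relabelling of the vertices. Reversing the labels changes its sign. An affine map of the plane, applied to both $P$ and $o$, multiplies $Q_o$ and $\varphi$ by nonzero constants.

For the polygon of Theorem~\ref{thm:line} and $o=(0,1,0)$, we have $[ij]=z_j-z_i$. For $u=\partial y$ this gives
\begin{equation}\label{eq:energy}
  Q_o(u) \ = \ -\sum_{k=1}^n m_k\Big(\sum_{i<k}u_i\Big)\Big(\sum_{j\ge k}u_j\Big) \ = \ \sum_{k=1}^n m_ky_k^2 .
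\end{equation}
So $Q_o$ generalizes the kinetic energy. The next lemma generalizes the orthogonality of collisions.

\begin{lem}\label{lem:orth2}
Let $u,w\in\R^{n+1}$ be such that $\sum_iu_ip_i$ and $\sum_iw_ip_i$ are multiples of $o$. If $u$ and $w$ are supported on subpolygons of $P$ with disjoint interiors, then they are orthogonal with respect to $Q_o$.
\end{lem}

\begin{proof}
The subpolygons lie on opposite sides of a chord $p_rp_s$ with $r<s$. By symmetry, we may assume that $u$ is supported on $[r,s]$ and that $w_j=0$ for $r<j<s$. The bilinear form of $Q_o$ takes the value
\[
  -\frac12\sum_jw_j\sum_iu_i\sgn(j-i)\,[ij].
\]
For $j\ge s$ and for $j\le r$, the inner sum equals $\pm\det(\sum_iu_ip_i,\,p_j,\,o)=0$.
\end{proof}

A conic through the vertices of $P$ is nondegenerate, since no three of them are collinear. Its \Def{center} is the pole of the line at infinity, regarded as a nonzero vector $o\in\R^3$ up to scaling. For an ellipse or a hyperbola this is the center of symmetry. For a parabola it is the direction of the axis.

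If the conic is a hyperbola, then all vertices lie on one branch. Indeed, some branch contains three vertices $p,p',p''$, in this order. A line from a point of the other branch through $p'$ enters the region between the arc and the chord $pp''$ at $p'$. It can only leave that region through the chord. A vertex on the other branch would therefore prevent $p'$ from being a vertex.

\begin{prop}\label{prop:forward}
If $P$ is inscribed in a conic with center $o$, then $Q_o$ is definite on $D$, and $\Sigma(P)$ is inscribed in an ellipsoid with quadratic part $Q_o$.
\end{prop}

\begin{proof}
We are free to apply affine maps and to relabel. For a parabola, the claim then follows from Theorem~\ref{thm:line},~\eqref{eq:gkz}, and~\eqref{eq:energy}.

For an ellipse, put $\kappa:=1$ and $(\sn,\cs):=(\sin,\cos)$. For a hyperbola, put $\kappa:=-1$ and $(\sn,\cs):=(\sinh,\cosh)$. We may assume that $o=(0,0,1)$ and $p_i=(\cs(\theta_i),\sn(\theta_i),1)$ with $\theta_0<\dots<\theta_n$, where $\theta_n-\theta_0<2\pi$ if $\kappa=1$. Then $[ij]=\sn(\theta_j-\theta_i)$.

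\smallskip
\emph{Definiteness.} For $u\in D\setminus\{0\}$, consider the continuous function
\[
  f(\theta) \ := \ \sum_{i\,:\,\theta_i<\theta}u_i\,\sn(\theta-\theta_i).
\]
It vanishes outside $[\theta_0,\theta_n]$ because $u\in D$. It satisfies $f''=-\kappa f$ away from the $\theta_i$, and $f'$ jumps by $u_i$ at $\theta_i$. In particular $f\neq0$. Integration by parts gives
\[
  Q_o(u) \ = \ -\sum_ju_jf(\theta_j) \ = \ \int\big(f'^2-\kappa f^2\big).
\]
This is positive for $\kappa=-1$. For $\kappa=1$, we have $\int f=\sum_iu_i=0$. Wirtinger's inequality states that $\int f'^2\ge\int f^2$ for $2\pi$-periodic functions of mean zero, with equality only for linear combinations of $\sin$ and $\cos$. The periodic extension of $f$ vanishes on an interval, so the inequality is strict.

\smallskip
\emph{One triangle.} If $\kappa=1$, assume for now that no two vertices are antipodal. For a triangle $\Delta$ with vertices $i<j<k$, put
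\[
  X:=\tfrac12(\theta_j-\theta_i),\qquad Y:=\tfrac12(\theta_k-\theta_j),\qquad Z:=X+Y .
\]
Let $\tn:=\sn/\cs$, write $\sn_X$ for $\sn(X)$ and so on, and set $\delta F:=F(Z)-F(X)-F(Y)$ for any function $F$. The addition theorems give
\begin{equation}\label{eq:addition}
  \delta\tn=\kappa\,\tn_X\tn_Y\tn_Z,\qquad
  \delta\,\sn(2\,\cdot)=-4\kappa\,\sn_X\sn_Y\sn_Z,\qquad
  \delta\,\sn(4\,\cdot)=-4\kappa\,\sn_{2X}\sn_{2Y}\sn_{2Z}.
\end{equation}
Thus $\area(\Delta)=\frac12\big|[ij]+[jk]-[ik]\big|=2\sn_X\sn_Y\sn_Z$. The role of the cubes in~\eqref{eq:triangle} is taken by the function $\mu:=\sn^3/\cs=\kappa\big(\tn-\frac12\sn(2\,\cdot)\big)$. We define
\[
  u^\Delta \ := \ \area(\Delta)(e_i+e_j+e_k)+\mu_X(e_i+e_j)+\mu_Y(e_j+e_k)-\mu_Z(e_i+e_k).
\]
By~\eqref{eq:addition}, we have $\delta\mu=\tn_X\tn_Y\tn_Z+\area(\Delta)$. With $\Pi:=\cs_X\cs_Y\cs_Z$, it follows that
\begin{align*}
  u^\Delta_j \ &= \ \mu_Z-\tn_X\tn_Y\tn_Z \ = \ \frac{\sn_Z}{\Pi}\big(\sn_Z^2\cs_X\cs_Y-\sn_X\sn_Y\big)
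    \ = \ \frac{\sn_Z}{\Pi}\,\kappa\,\cs_Z(1-\Pi),\\
  u^\Delta_i \ &= \ -\mu_Y-\tn_X\tn_Y\tn_Z \ = \ -\frac{\sn_Y}{\Pi}\big(\sn_Y^2\cs_X\cs_Z+\sn_X\sn_Z\big)
    \ = \ -\frac{\sn_Y}{\Pi}\,\kappa\,\cs_Y(1-\Pi).
\end{align*}
Here we used $\sn^2=\kappa(1-\cs^2)$, $\sn_X\sn_Y=\kappa(\cs_X\cs_Y-\cs_Z)$, and $\sn_X\sn_Z=\kappa(\cs_Y-\cs_X\cs_Z)$. Exchanging $X$ and $Y$ in the second line gives $u^\Delta_k$. Altogether,
\[
  u^\Delta \ = \ \frac{\kappa(1-\Pi)}{2\Pi}\,\big(-[jk]\,e_i+[ik]\,e_j-[ij]\,e_k\big).
\]
By Cramer's rule, $\sum_lu^\Delta_lp_l$ is a multiple of $o$. Moreover, $[ij][jk][ik]=\sn_{2X}\sn_{2Y}\sn_{2Z}=8\Pi\,\sn_X\sn_Y\sn_Z$, and hence
\begin{align*}
  Q_o(u^\Delta) \ &= \ \frac{(1-\Pi)^2}{4\Pi^2}\,[ij][jk][ik]
  \ = \ 2\sn_X\sn_Y\sn_Z\Big(\frac1\Pi-2+\Pi\Big)\\
  &= \ 2\tn_X\tn_Y\tn_Z-4\sn_X\sn_Y\sn_Z+\tfrac14\sn_{2X}\sn_{2Y}\sn_{2Z}
  \ = \ \kappa\,\delta G,
\end{align*}
where $G:=2\tn+\sn(2\,\cdot)-\frac1{16}\sn(4\,\cdot)$. This identity replaces~\eqref{eq:cauchy} for $k=2$.

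\smallskip
\emph{Summation.} Let $T$ be a triangulation. As in~\eqref{eq:gkz}, the terms of the diagonals cancel, and $\sum_{\Delta\in T}u^\Delta=\varphi(T)+w$ for a vector $w$ that does not depend on $T$. The summands are pairwise orthogonal by Lemma~\ref{lem:orth2}. Therefore
\[
  Q_o(\varphi(T)+w) \ = \ \sum_{\Delta\in T}Q_o(u^\Delta)
  \ = \ \kappa\,G\Big(\frac{\theta_n-\theta_0}2\Big)-\kappa\sum_{i=1}^nG\Big(\frac{\theta_i-\theta_{i-1}}2\Big),
\]
which is independent of $T$.

Finally, we allow antipodal vertices. Fix a triangulation $T_0$. The matrix with rows $\varphi(T)-\varphi(T_0)$ has rank $n-2$ by Theorem~\ref{thm:GKZ}. Our claim says that the rank stays at most $n-2$ when the column with entries $Q_o(\varphi(T)-\varphi(T_0))$ is appended. This is a closed condition on $(\theta_0,\dots,\theta_n)$, and we have verified it on a dense set.
\end{proof}

\section{From quadrics back to conics}\label{sec:converse}

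By a \Def{quadric} in an affine space we mean the zero set of a nonzero polynomial of degree at most two.

\begin{thm}\label{thm:conic}
For a convex polygon $P$ with at least five vertices, the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ is inscribed in a conic.
\item[(ii)] $\Sigma(P)$ is inscribed in an ellipsoid in its affine hull.
\item[(iii)] $\Sigma(P)$ is inscribed in a quadric in its affine hull.
\end{enumerate}
In this case the quadric is unique.
\end{thm}

The main step is to show that the forms $Q_o$ are the only candidates. Call a quadratic form on $D$ \Def{admissible} if $\beta_I$ and $\beta_{I'}$ are orthogonal whenever the quadrilaterals $P_I$ and $P_{I'}$ have disjoint interiors. Every $Q_o$ is admissible by Lemma~\ref{lem:orth2}.

\begin{lem}\label{lem:pentagon}
If $|J|=5$, then $o\mapsto Q_o|_{D_J}$ is a linear bijection from $\R^3$ to the space of quadratic forms on $D_J$.
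\end{lem}

\begin{proof}
Both spaces have dimension $3$, so it suffices to prove injectivity. We may assume that $J=\{0,\dots,4\}$. Let $I=\{i<j<k<l\}\subset J$, and put $y_r:=(\beta_I)_r\,p_r$ for $r\in I$. These four vectors sum to zero, which gives
\[
  Q_o(\beta_I) \ = \ -\det(y_i+y_j,\;y_j+y_k,\;o).
\]
In the projective plane, $y_i+y_j=-y_k-y_l$ is the intersection of the lines $p_ip_j$ and $p_kp_l$. Likewise, $y_j+y_k$ is the intersection of $p_jp_k$ and $p_ip_l$. Let $d_I$ be the intersection of the diagonals $p_ip_k$ and $p_jp_l$. The diagonal triangle of a quadrangle inscribed in a conic is self-polar; see~\cite{Coxeter}. Hence a vector $o\ne0$ satisfies $Q_o(\beta_I)=0$ if and only if it lies on the polar of $d_I$ with respect to the conic through the vertices of $P_J$.

The points $d_{0123}$ and $d_{0124}$ are distinct and lie on the line $p_0p_2$, whereas $d_{1234}$ does not lie on it. So the three points are not collinear, and their polars have no common point.
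\end{proof}

\begin{lem}\label{lem:admissible}
Every admissible form on $D$ is the restriction of $Q_o$ for some $o\in\R^3$.
\end{lem}

\begin{proof}
Let $Q$ be admissible and $J:=\{0,\dots,4\}$. By Lemma~\ref{lem:pentagon}, we can subtract some $Q_o$ and assume that $Q$ vanishes on $D_J$. We prove that $Q=0$ by induction on $n$, the case $n=4$ being trivial.

Let $n\ge5$. By induction, $Q$ vanishes on the hyperplane $D':=\{u\in D:u_n=0\}$. This hyperplane has the basis $\beta_{[i,i+3]}$, $0\le i\le n-4$. Given $i$, choose $j<n$ outside of $[i,i+3]$. The vector $\beta_{\{i,i+3,j,n\}}$ is not in $D'$, and it is orthogonal to $\beta_{[i,i+3]}$ by admissibility. Thus $\beta_{[i,i+3]}$ is orthogonal to all of $D$. It follows that $Q(u)=\gamma u_n^2$ for some $\gamma\in\R$. The orthogonality of $\beta_{\{0,1,2,n\}}$ and $\beta_{\{2,3,4,n\}}$ now forces $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
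Proposition~\ref{prop:forward} shows that (i) implies (ii), and (ii) trivially implies (iii).

Let $F$ be a nonzero polynomial of degree at most two on the affine hull of $\Sigma(P)$ that vanishes at all vertices. Its quadratic part $Q$ is a form on $D$, and $Q\ne0$ because the vertices do not lie in a hyperplane of their affine hull. Two quadrilaterals $P_I$ and $P_{I'}$ with disjoint interiors can be flipped independently. This gives four vertices that form a parallelogram with sides $\beta_I$ and $\beta_{I'}$. The alternating sum of $F$ over these vertices is zero, which means that the sides are orthogonal for $Q$. By Lemma~\ref{lem:admissible}, we get $Q=Q_o$ for some $o\ne0$.

For $|J|=5$, let $K_J$ be the conic through the vertices of $P_J$, and let $o_J$ be its center. Fixing a triangulation of the rest of $P$ exhibits a translate of the pentagon $\Sigma(P_J)$ whose vertices are vertices of $\Sigma(P)$. A convex pentagon is inscribed in exactly one conic. By Proposition~\ref{prop:forward}, this conic has quadratic part $Q_{o_J}$. So $Q_o|_{D_J}$ is a multiple of $Q_{o_J}|_{D_J}$, and $o$ is a multiple of $o_J$ by Lemma~\ref{lem:pentagon}. Hence all the conics $K_J$ have the same center $o$.

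At least one of the quadrilaterals $P_{0123}$ and $P_{0124}$ is not a parallelogram. Call it $P_I$. We claim that only one nondegenerate conic with center $o$ passes through its vertices. If $o$ is at infinity, this holds because distinct parabolas with parallel axes share at most two points of the plane. Otherwise, any such conic also contains the reflections of the four vertices in $o$. As $P_I$ is not centrally symmetric, this prescribes at least five points, and they determine the conic. Therefore $K_{I\cup\{j\}}$ is the same conic for all $j\notin I$, which proves (i).

We have also seen that $o$, and hence the quadratic part of $F$, is determined up to scaling. Two choices of $F$ with the same quadratic part differ by an affine function that vanishes on $\Sigma(P)$, and so they are equal.
\end{proof}

For hexagons, Pascal's theorem turns this into a ruler construction. The $14$ vertices of $\Sigma(P)$ lie on a quadric precisely when the three pairs of opposite sides of $P$ meet in collinear points of the projective plane.

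The uniqueness statement lets us combine the sphere with symmetry.

\begin{cor}
For every $d\ge2$, there is a $d$-dimensional associahedron inscribed in a sphere on which all symmetries of the regular $(d+3)$-gon act as isometries.
\end{cor}

\begin{proof}
Let $P$ be a regular $(d+3)$-gon. Its symmetries act on $\Sigma(P)$ by permuting coordinates, and so they preserve the unique circumscribed ellipsoid. Choose the Euclidean structure in which this ellipsoid is a sphere.
\end{proof}

We close by showing that the fifth powers in Proposition~\ref{prop:lifespan} leave no room for choice. Many polytopes share the normal fan of $\Sigma(P)$, but up to dilation and translation only one of them fits the sphere. The argument uses the rigidity of inscribed polygons with an odd number of edges; compare~\cite{MS}.

\begin{prop}
Let $P$ be inscribed in a conic, and give the affine hull of $\Sigma(P)$ a Euclidean structure in which the circumscribed ellipsoid is a sphere. Every polytope in this space that has the normal fan of $\Sigma(P)$ and is inscribed in a sphere is a translate of a dilate of $\Sigma(P)$.
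\end{prop}

\begin{proof}
Let $K$ be such a polytope. Its edges are parallel to the corresponding edges of $\Sigma(P)$, so its quadrilateral faces are parallelograms. Any two flips in the same quadrilateral $P_I$ are connected by a sequence of such faces. Hence they give edges of $K$ of the same length, say $\ell_I$ times the length of $\beta_I$.

Consider a convex pentagon inscribed in a circle of radius $R$, whose edges subtend arcs of angles $2\alpha_1,\dots,2\alpha_5$. Its exterior angles are $\alpha_i+\alpha_{i+1}$, with indices modulo $5$. As $5$ is odd, they determine the $\alpha_i$, and thus the edge lengths $2R\sin\alpha_i$ up to a common factor. Applying this to the pentagonal faces of $K$ and $\Sigma(P)$ gives $\ell_I=\ell_{I'}$ whenever $|I\cup I'|=5$. So all $\ell_I$ are equal, and the claim follows because the graph of $\Sigma(P)$ is connected.
\end{proof}

\begin{thebibliography}{99}

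\bibitem{BavardGhys}
C.~Bavard and \'E.~Ghys, \emph{Polygones du plan et poly\`edres hyperboliques}, Geom. Dedicata 43 (1992), 207--224.

\bibitem{BLS}
A.~E. Black, N.~L\"utjeharms, and R.~Sanyal, \emph{From linear programming to colliding particles}, arXiv:2405.08506 (2024).

\bibitem{BlindMani}
R.~Blind and P.~Mani-Levitska, \emph{Puzzles and polytope isomorphisms}, Aequationes Math. 34 (1987), 287--297.

\bibitem{BottTaubes}
R.~Bott and C.~Taubes, \emph{On the self-linking of knots}, J. Math. Phys. 35 (1994), 5247--5287.

\bibitem{BrenierGrenier}
Y.~Brenier and E.~Grenier, \emph{Sticky particles and scalar conservation laws}, SIAM J. Numer. Anal. 35 (1998), 2317--2328.

\bibitem{CarrDevadoss}
M.~Carr and S.~L. Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. 153 (2006), 2155--2168.

\bibitem{CZ}
C.~Ceballos and G.~M. Ziegler, \emph{Realizing the associahedron: mysteries and questions}, in Associahedra, Tamari Lattices and Related Structures, Progr. Math. 299, Birkh\"auser, 2012, 119--127; arXiv:1110.4059.

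\bibitem{Coxeter}
H.~S.~M. Coxeter, \emph{Projective Geometry}, 2nd ed., Springer, 1987.

\bibitem{GKZ}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{GirardiSweldens}
M.~Girardi and W.~Sweldens, \emph{A new class of unbalanced Haar wavelets that form an unconditional basis for $L_p$ on general measure spaces}, J. Fourier Anal. Appl. 3 (1997), 457--474.

\bibitem{MS}
S.~Manecke and R.~Sanyal, \emph{Inscribable fans I: inscribed cones and virtual polytopes}, arXiv:2012.07724.

\bibitem{RZ}
V.~Reiner and G.~M. Ziegler, \emph{Coxeter-associahedra}, Mathematika 41 (1994), 364--393.

\bibitem{Ribenboim}
P.~Ribenboim, \emph{Fermat's Last Theorem for Amateurs}, Springer, 1999.

\end{thebibliography}

\end{document}
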